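\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\bmlambda}{{\bm{\lambda}}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\im}{Im}

\title{Deletion relations on LLT polynomials and their zeros for $k=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
LLT polynomials are $q$-deformations of products of skew Schur functions. Those indexed by shapes on two adjacent diagonals were shown by Lee to be $2$-Schur positive up to conjugation. We prove a Lee--Yang theorem for this family. In two variables and for $0<q\le 1$, all nonzero roots lie on the unit circle. For $q\geq 1$ all roots are real, provided that no shape is a horizontal domino. The proof rests on a linear relation which expands the polynomial at an arbitrary cell and has the form of the recursion for matching polynomials. We also show that real-rootedness fails on four diagonals, where the monomial coefficients need not even be log-concave.
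\end{abstract}
\maketitle

\section{Introduction}

Lascoux, Leclerc and Thibon \cite{LLT} attached a symmetric function with a parameter $q$ to each tuple of skew shapes. These functions are Schur positive \cite{GH07}, and they are the building blocks of the modified Macdonald polynomials \cite{HHL05}. Haglund and Haiman conjectured a refinement, $k$-Schur positivity, for tuples lying on $k$ adjacent diagonals. Lee \cite{Lee} settled the case $k=2$ by means of linear relations among unicellular LLT polynomials. Recently $k$-Schur positivity was established for Macdonald polynomials (see \cite{Kato}), and positive formulas were found for the Schur coefficients of Macdonald and vertical-strip LLT polynomials \cite{GGQZ,JJL}.

Positivity leaves open how the coefficients compare with one another. For Schur polynomials, the monomial coefficients are log-concave along root directions \cite{HMMS}. Matherne, Morales and Selover \cite{MMS} proved the corresponding Lorentzian property for the chromatic symmetric functions of abelian Dyck paths, which are the chromatic counterparts, at $q=1$, of the unicellular case $k=2$. In this paper we study the question for LLT polynomials by locating their zeros.

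\begin{thm}\label{main}
Let $\bmlambda$ be a tuple of skew shapes lying on two adjacent diagonals, and let $q\ge 0$ be real. Suppose that either
\begin{enumerate}
\item[(a)] $q\le 1$, or
\item[(b)] $q\ge 1$ and no shape in $\bmlambda$ is a horizontal domino.
\end{enumerate}
Then there are integers $c,v,m\ge0$ and $\epsilon\in\{0,1\}$, and real numbers $\gamma_j$, such that
$$\tilde G_\bmlambda(x,y;q)=q^{c}(xy)^{v}(x+y)^{\epsilon}\prod_{j=1}^{m}(x^2+\gamma_jxy+y^2).$$
We have $-2<\gamma_j\le 2$ in case \textup{(a)} and $\gamma_j\ge 2$ in case \textup{(b)}.
\end{thm}

Thus the nonzero roots of $\tilde G_\bmlambda(1,y;q)$ lie on the unit circle for $0<q\le1$, and on the negative real axis in case (b). When all cells lie on one diagonal, this is the classical behaviour of the Rogers--Szeg\H{o} polynomials. The restriction in (b) is needed, since a single horizontal domino gives $x^2+xy+y^2$.

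The proof has two steps. We first show that the polynomial can be expanded at \emph{any} cell, with coefficients of constant sign (Theorem \ref{deletion}). The induction of Heilmann and Lieb \cite{HL} for matching polynomials then applies. That induction is theirs, and the new ingredient is the relation. Its simplest case, at the last cell, is a two-variable form of the expansions in \cite{AN,AS}. Our treatment of dominos follows \cite[Lemma 4.8]{Lee}.

It is worth comparing this with two earlier theorems. The circle theorem of Lee and Yang \cite{LY} does not apply directly: counting inversions gives an Ising model with local fields of both signs. Alexandersson and Maia Leite \cite{AML} proved real-rootedness for sink polynomials, which are a different specialization of LLT polynomials.

The scope of the paper is limited. We do not obtain a $k$-Schur formula for general $k$, and our positive results concern two diagonals and two variables. For $q>1$ some restriction of this kind is unavoidable, by Theorem \ref{counter}. For $q\le 1$ we expect the theorem to hold on any number of diagonals, but we have not been able to prove this.

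The paper is organized as follows. Section 2 fixes notation. Section 3 proves the deletion relation for unicellular LLT polynomials. Section 4 extends it to weighted graphs and derives an interlacing theorem. Section 5 deals with dominos and proves Theorem \ref{main}. Section 6 contains the counterexample on four diagonals.

\section{Preliminary}

We use the definition from \cite{HHL05}. Let $\bmlambda=(\lambda^{(0)},\ldots,\lambda^{(d-1)})$ be a tuple of skew shapes, some of which may be empty. The content $c(p)$ of a cell $p$ is its column index minus its row index. If $p\in\lambda^{(i)}$, put $\tilde c(p)=d\,c(p)+i$. Let $T$ be a tuple of semistandard tableaux of shape $\bmlambda$. An \emph{inversion} of $T$ is a pair of cells $(p,p')$ with
$$0<\tilde c(p')-\tilde c(p)<d\qquad\text{and}\qquad T(p)>T(p').$$
The LLT polynomial is the sum of $q^{\inv(T)}$ times the monomial of $T$. We only use the letters $1$ and $2$, with variables $x$ and $y$ respectively, and we write $\tilde G_\bmlambda(x,y;q)$ for the result. Throughout,
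$$u=x+y,\qquad D=(q-1)xy,\qquad 0^0=1,$$
and $[P]$ is $1$ if the statement $P$ holds and $0$ otherwise.

A \emph{unit interval graph} is a graph $\Gamma$ on a finite totally ordered set with the following property: if $i\sim j$ and $i\le i'<j'\le j$, then $i'\sim j'$. Induced subgraphs inherit this property. Set
$$L(\Gamma)=\sum_{w}\wt(w),\qquad \wt(w)=q^{\#\{i<j\,:\,i\sim j,\ w_i>w_j\}}\,x^{|w^{-1}(1)|}\,y^{|w^{-1}(2)|},$$
where $w$ runs over all maps from the vertices to $\{1,2\}$.

Suppose that every shape in $\bmlambda$ is a single cell. Order the cells by $\tilde c$, and join two of them when their values of $\tilde c$ differ by less than $d$. This gives a unit interval graph $\Gamma$ with $L(\Gamma)=\tilde G_\bmlambda(x,y;q)$.

\section{Unicellular LLT polynomials}

A vertex is \emph{terminal} if it is adjacent to every later vertex. For distinct vertices $i$ and $j$, let $e_i(j)$ be the number of later neighbours of $j$ other than $i$.

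\begin{thm}\label{terminal}
If $i$ is a terminal vertex of a unit interval graph $\Gamma$, then
\begin{equation}\label{rel}
L(\Gamma)=u\,L(\Gamma\setminus i)+D\sum_{j\sim i}q^{e_i(j)}L(\Gamma\setminus\{i,j\}).
\end{equation}
\end{thm}

We begin with the case of the last vertex.

\begin{lem}\label{last}
Equation \eqref{rel} holds when $i$ is the last vertex.
\end{lem}

\begin{proof}
The neighbours of $i$ form a clique $W$, which is a final segment of $\Gamma\setminus i$. For a word $w$ on $\Gamma\setminus i$, let $r(w)$ be the number of letters $2$ in $W$. Summing over the letter at $i$ gives
$$L(\Gamma)=\sum_w\wt(w)\,\bigl(y+xq^{r(w)}\bigr).$$
By the formula for a geometric sum,
$$q^{r(w)}=1+(q-1)\sum_{j\in W,\ w_j=2}q^{\#\{l\in W\,:\,l>j,\ w_l=2\}}.$$
Suppose that $j\in W$ and $w_j=2$. Then $j$ forms no inversion with an earlier vertex, and it forms one with each later vertex carrying a $1$. Hence $\wt(w)$ is the weight of the restriction of $w$ to $\Gamma\setminus\{i,j\}$, multiplied by $y\,q^{\#\{l\in W\,:\,l>j,\ w_l=1\}}$. The two exponents add up to $e_i(j)$, independently of $w$, and the lemma follows.
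\end{proof}

\begin{proof}[Proof of Theorem \ref{terminal}]
We use induction on the number of vertices. Let $n$ be the last vertex. By Lemma \ref{last} we may assume that $i<n$, so that $i\sim n$.

Put $\Gamma_0=\Gamma\setminus\{i,n\}$. Let $W$ and $N$ be the sets of vertices of $\Gamma_0$ adjacent to $n$ and to $i$ respectively. Then $W$ is a clique and a final segment of $\Gamma_0$. It contains every vertex of $\Gamma_0$ after $i$, and $W\subset N$. Let $s$ be the number of vertices strictly between $i$ and $n$, and let $\delta(j)$ be the number of later neighbours of $j$ in $\Gamma_0$. Abbreviate
$$L_0=L(\Gamma_0),\qquad L_j=L(\Gamma_0\setminus j),\qquad L_{jl}=L(\Gamma_0\setminus\{j,l\}).$$

Expand $L(\Gamma)$ at $n$ by Lemma \ref{last}, and then at $i$ by the induction hypothesis. The left side of \eqref{rel} becomes
\begin{align*}
&u\Bigl(uL_0+D\sum_{j\in N}q^{\delta(j)}L_j\Bigr)+Dq^sL_0\\
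&\qquad+D\sum_{l\in W}q^{\delta(l)+[l<i]}\Bigl(uL_l+D\sum_{j\in N\setminus l}q^{\delta(j)-[j<l,\ j\sim l]}L_{jl}\Bigr).
\end{align*}
On the right side of \eqref{rel}, expand at $n$ every term that still contains $n$. This gives
\begin{align*}
&u\Bigl(uL_0+D\sum_{l\in W}q^{\delta(l)}L_l\Bigr)+DL_0\\
&\qquad+D\sum_{j\in N}q^{\delta(j)+[j\in W]}\Bigl(uL_j+D\sum_{l\in W\setminus j}q^{\delta(l)-[l<j]}L_{jl}\Bigr).
\end{align*}

Subtract the second expression from the first. The terms that do not involve any $L_{jl}$ contribute
$$D(q^s-1)L_0+Du(1-q)\sum_{l\in W,\ l>i}q^{\delta(l)}L_l
=D(q-1)\sum_{l\in W,\ l>i}q^{\delta(l)}\,(L_0-uL_l),$$
because $\delta(l)$ takes each of the values $0,1,\ldots,s-1$ once in these sums. Each such $l$ is terminal in $\Gamma_0$, and its neighbours in $\Gamma_0$ lie in $N$. So the induction hypothesis gives
$$L_0-uL_l=D\sum_{j\in N,\ j\sim l}q^{\delta(j)-[j<l]}L_{jl}.$$
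Therefore the difference of the two sides of \eqref{rel} is
$$D^2\sum_{l\in W}\ \sum_{j\in N\setminus l}q^{\delta(l)+\delta(j)}\,\tau(l,j)\,L_{jl},$$
where
$$\tau(l,j)=q^{[l<i]-[j<l,\ j\sim l]}-q^{[j\in W]-[l<j]}+(q-1)\,[l>i]\,[j\sim l]\,q^{-[j<l]}.$$

Suppose first that $j\notin W$. Then $j<l$, and there are three cases.
\begin{enumerate}
\item If $l<i$, then $j\sim l$ because $j\sim i$. So $\tau(l,j)=1-1=0$.
\item If $l>i$ and $j\sim l$, then $\tau(l,j)=q^{-1}-1+(q-1)q^{-1}=0$.
\item If $l>i$ and $j\not\sim l$, then $\tau(l,j)=1-1=0$.
\end{enumerate}
The remaining terms come in pairs, indexed by $\alpha<\beta$ in $W$. Wherever $\alpha$ and $\beta$ lie relative to $i$, we have
\begin{align*}
\tau(\alpha,\beta)&=q^{[\alpha<i]}-1+(q-1)[\alpha>i]=q-1,\\
\tau(\beta,\alpha)&=q^{[\beta<i]-1}-q+(q-1)[\beta>i]\,q^{-1}=1-q.
\end{align*}
These cancel, and the proof is complete.
\end{proof}

\begin{example}
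Let $\Gamma$ be the complete graph on $\{1,2,3,4\}$ with the edge $\{1,4\}$ removed. Expanding at the vertex $4$ gives
$$L(\Gamma)=u^4+(3+2q)Du^2+(1+q)D^2.$$
The vertex $3$ is also terminal, with $e_3(4)=0$ and $e_3(2)=e_3(1)=1$. Expanding there gives
$$u(u^3+2Du)+D\bigl((u^2+D)+qu^2+q(u^2+D)\bigr),$$
which is the same polynomial.
\end{example}

\section{Interlacing theorem}

To accommodate dominos, we allow certain pairs of vertices to carry their own weights.

\begin{definition}
A \emph{weighted two-diagonal graph} $\Gamma$ consists of the following data.
\begin{enumerate}
\item A unit interval graph whose vertex set is the disjoint union of two cliques $A$ and $B$, with every vertex of $A$ before every vertex of $B$.
\item A set $S\subset A\times B$ of non-adjacent pairs, such that adding any subset of $S$ to the edges again gives a unit interval graph.
\item A weight $z_s$ for each $s\in S$.
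\end{enumerate}
\end{definition}

Condition (2) forces the pairs in $S$ to be disjoint. For distinct vertices $i$ and $j$, put
$$\omega_{ij}=\omega_{ji}=\begin{cases}q&\text{if }i\sim j,\\ z_s&\text{if $i$ and $j$ form the pair }s\in S,\\ 1&\text{otherwise.}\end{cases}$$
Extending our earlier notation, we define
$$L(\Gamma)=\sum_w\ x^{|w^{-1}(1)|}\,y^{|w^{-1}(2)|}\prod_{i<j,\ w_i>w_j}\omega_{ij}.$$
Deleting a vertex, together with the pair of $S$ containing it if there is one, gives another weighted two-diagonal graph.

\begin{thm}[Deletion relation]\label{deletion}
For every vertex $i$ of a weighted two-diagonal graph $\Gamma$,
$$L(\Gamma)=u\,L(\Gamma\setminus i)+xy\sum_{j\ne i}c_{ij}\,L(\Gamma\setminus\{i,j\}),$$
where
$$c_{ij}=(\omega_{ij}-1)\prod_{l>j,\ l\neq i}\omega_{jl}\quad\text{if }i\in B,\qquad
c_{ij}=(\omega_{ij}-1)\prod_{l<j,\ l\ne i}\omega_{jl}\quad\text{if }i\in A.$$
\end{thm}

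\begin{proof}
Let $i\in B$, and regard $q$ and the $z_s$ as indeterminates. Both sides have degree at most one in each $z_s$. Indeed, $z_s$ occurs at most once in $c_{ij}$, and only if $j$ belongs to $s$; in that case it does not occur in $L(\Gamma\setminus\{i,j\})$. It therefore suffices to prove the identity when every $z_s$ is $1$ or $q$. Then $\Gamma$ is an ordinary unit interval graph in which $i$ is terminal, and the identity is Theorem \ref{terminal}.

Now let $i\in A$. Reversing the order of the vertices and exchanging the letters $1$ and $2$ preserves inversions. It exchanges $A$ with $B$ and $x$ with $y$, and it fixes $u$ and $xy$. So this case follows from the first.
\end{proof}

By induction, Theorem \ref{deletion} shows that for a graph with $n$ vertices
$$L(\Gamma)=\sum_{r\ge0}m_r(\Gamma)\,(xy)^r\,u^{n-2r},\qquad m_0(\Gamma)=1.$$
From now on the weights are real, and we assume one of the following conditions.
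\begin{align*}
&(-)\qquad 0\le q\le 1\text{ and }0\le z_s\le1\text{ for all }s\in S,\\
&(+)\qquad q\ge1\text{ and }z_s\ge1\text{ for all }s\in S.
\end{align*}
Let $\sigma=-1$ in the first case and $\sigma=1$ in the second. Then $\sigma c_{ij}\ge0$ for all $i$ and $j$. Define
$$P_\Gamma(\xi)=\sum_{r\ge0}(-\sigma)^r\,m_r(\Gamma)\,\xi^{n-2r}.$$

\begin{thm}[Interlacing theorem]\label{interlace}
Assume $(-)$ or $(+)$. Then $P_\Gamma$ has only real zeros. For every vertex $i$, the zeros of $P_{\Gamma\setminus i}$ weakly interlace those of $P_\Gamma$. Moreover,
$$L(\Gamma)=(x+y)^{\epsilon}\prod_{j=1}^{\lfloor n/2\rfloor}(x^2+\gamma_jxy+y^2),\qquad \epsilon=n-2\lfloor n/2\rfloor,$$
with $-2<\gamma_j\le2$ under $(-)$ and $\gamma_j\ge2$ under $(+)$.
\end{thm}

\begin{proof}
We follow Heilmann and Lieb \cite{HL}. Fix $\xi$ with $\im\xi>0$. We show by induction on $n$ that $P_\Gamma(\xi)\ne0$ and that $\im\bigl(P_\Gamma(\xi)/P_{\Gamma\setminus i}(\xi)\bigr)>0$ for every vertex $i$. The empty graph has $P_\Gamma=1$. In general, Theorem \ref{deletion} gives
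$$\frac{P_\Gamma(\xi)}{P_{\Gamma\setminus i}(\xi)}=\xi-\sum_{j\ne i}\sigma c_{ij}\,\frac{P_{\Gamma\setminus\{i,j\}}(\xi)}{P_{\Gamma\setminus i}(\xi)}.$$
Apply the induction hypothesis to the graph $\Gamma\setminus i$ and its vertex $j$. It shows that each fraction in the sum has negative imaginary part. Since $\sigma c_{ij}\ge0$, the right side has positive imaginary part, which completes the induction.

As $P_\Gamma$ has real coefficients, all its zeros are real. A real rational function that maps the upper half-plane into itself has simple, alternating zeros and poles on the real line. This gives the interlacing.

The polynomial $P_\Gamma$ is even or odd, so $P_\Gamma(\xi)=\xi^\epsilon\prod_j(\xi^2-\rho_j)$ with $\rho_j\ge0$. Hence
$$L(\Gamma)=u^\epsilon\prod_j(u^2+\sigma\rho_jxy),$$
and we may take $\gamma_j=2+\sigma\rho_j$. It remains to show that $\gamma_j>-2$. Set $x=1$. Then $L(\Gamma)$ is a polynomial in $y$ with nonnegative coefficients and constant term $1$, so it has no positive zero. But $1+\gamma y+y^2$ has a positive zero whenever $\gamma\le-2$.
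\end{proof}

\section{Dominos and the proof of Theorem \ref{main}}

A nonempty skew shape contained in two adjacent diagonals is a single cell or a domino. Let $p$ and $p'$ be the cells of a domino, with $\tilde c(p')=\tilde c(p)+d$. Semistandardness means $T(p)\le T(p')$ if the domino is horizontal, and $T(p)>T(p')$ if it is vertical.

\begin{lem}\label{vertical}
Suppose that $\bmlambda$ contains a vertical domino $\{p,p'\}$ as one of its shapes. Let $\bm\mu$ be obtained by replacing it with the empty shape, and let $c$ be the number of cells strictly between $p$ and $p'$ in the order given by $\tilde c$. Then
$$\tilde G_\bmlambda(x,y;q)=q^{c}\,xy\,\tilde G_{\bm\mu}(x,y;q).$$
\end{lem}

\begin{proof}
With two letters we must have $T(p)=2$ and $T(p')=1$. A cell between $p$ and $p'$ forms an inversion with exactly one of them, whatever its entry is. A cell before $p$ is too far from $p'$ to form an inversion with it, and its entry cannot exceed $2$. Likewise, a cell after $p'$ forms no inversion with either cell.
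\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{vertical} we may assume that there is no vertical domino. Order the cells by $\tilde c$, and join two cells when their values of $\tilde c$ differ by less than $d$. The two diagonals are cliques $A$ and $B$.

Let $S$ be the set of horizontal dominos, each with weight $z_s=0$. The cells of a domino differ by exactly $d$, so every other pair of cells in the closed interval between them is already an edge. Hence we have a weighted two-diagonal graph $\Gamma$. The weight $0$ removes exactly the fillings that are not semistandard, so $L(\Gamma)=\tilde G_\bmlambda(x,y;q)$.

In case (a), condition $(-)$ holds. In case (b), the set $S$ is empty and condition $(+)$ holds. The theorem now follows from Theorem \ref{interlace}.
\end{proof}

\begin{cor}\label{ulc}
Let $\bmlambda$ consist of $n$ single cells on two adjacent diagonals, let $q\ge1$, and write $\tilde G_\bmlambda(x,y;q)=\sum_ja_jx^{n-j}y^j$. Then the sequence $a_j/\binom nj$ is log-concave. If a filling with letters $1,2$ is chosen with probability proportional to $q^{\inv}$, the number of letters $2$ is distributed as a sum of $n$ independent Bernoulli variables.
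\end{cor}

\begin{proof}
The polynomial $\sum_j a_jy^j$ has $n$ negative real zeros. The first claim follows from Newton's inequalities, and the second from the factorization into linear factors.
\end{proof}

The freedom in the weights $z_s$ also reaches Macdonald polynomials.

\begin{cor}\label{mac}
Let $\mu=(a,b)$ with $a\ge b\ge1$, and consider $\tilde H_\mu(1,y;q,t)$ as a polynomial in $y$. Its zeros lie on the unit circle if $0<q\le1$ and $0\le t\le q^{b-1}$. They are real and negative if $q\ge1$ and $t\ge q^{b-1}$.
\end{cor}

\begin{proof}
We use the formula of Haglund, Haiman and Loehr \cite{HHL05}. Let $A$ be the row of length $b$ and $B$ the row of length $a$, both read from left to right. Two cells attack if they lie in the same row, or if the cell of $A$ is in a column strictly to the right of the cell of $B$. Each attacking pair whose earlier entry is larger contributes $q$. A descent in column $i\le b$ contributes $t\,q^{-(b-i)}$.

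Thus $\tilde H_\mu(x,y;q,t)=L(\Gamma)$, where $S$ consists of the first $b$ columns and the weights are $t,\,tq^{-1},\ldots,\,tq^{1-b}$. The two hypotheses give $(-)$ and $(+)$ respectively, so Theorem \ref{interlace} applies.
\end{proof}

\section{Failure of log-concavity for $k=4$}

On two diagonals, every cell is adjacent to all later cells or to all earlier cells. This is what allowed us to expand at every vertex. The next theorem shows that the conclusion itself can fail when there are more diagonals.

\begin{thm}\label{counter}
Let $\bmlambda$ consist of twelve single cells with contents
$$0,1,2,3,\ 0,1,2,3,\ 0,1,2,3$$
in this order, and write $\tilde G_\bmlambda(x,y;q)=\sum_ja_j(q)\,x^{12-j}y^j$. Then
$$a_5(q)^2<a_4(q)\,a_6(q)$$
for all sufficiently large $q$. In particular, $\tilde G_\bmlambda(1,y;q)$ is not real-rooted for such $q$.
\end{thm}

\begin{proof}
The values of $\tilde c$ are $13c+4r$ with $0\le c\le3$ and $0\le r\le2$. Number the cells $1,\ldots,12$ in increasing order of $\tilde c$. Then $i\sim j$ exactly when $0<|i-j|\le2$.

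Let $R$ be the set of positions carrying the letter $2$, and let $e(R)$ be the number of edges inside $R$. The number of inversions is
$$2|R|-e(R)-[11\in R]-2\,[12\in R].$$
The sets $\{1,4,7,10\}$ and $\{1,2,5,6,9,10\}$ show that $\deg a_4\ge8$ and $\deg a_6\ge9$.

Suppose that $|R|=5$ and that there are at least $9$ inversions. Then $e(R)\le1$. If $e(R)=0$, the four gaps between consecutive elements of $R$ are all at least $3$. So $\max R\ge13$, which is impossible. If $e(R)=1$, then $R\subset\{1,\ldots,10\}$. But three of the gaps are at least $3$, so $\max R\ge11$, again a contradiction.

Hence $\deg a_5\le8$, and $\deg a_5^2\le16<17\le\deg(a_4a_6)$. All the $a_j$ have nonnegative coefficients, so the inequality holds for large $q$. The last assertion follows from Newton's inequalities.
\end{proof}

Thus the log-concavity of Kostka numbers along root directions \cite{HMMS} does not extend to LLT polynomials at all positive values of $q$.

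\section{Concluding Remarks}

We do not know whether part (b) of Theorem \ref{main} holds on three diagonals. The obstruction in Theorem \ref{counter} occurs only for large $q$, and we know of none for $q\le1$.

\begin{conj}
For every tuple $\bmlambda$ of skew shapes and every $0<q\le1$, the polynomial $\tilde G_\bmlambda(1,y;q)$ is either identically zero or has all its nonzero roots on the unit circle.
\end{conj}

The range of $t$ in Corollary \ref{mac} is not optimal. For $\mu=(2,2)$ and $\eta=y+y^{-1}$ we have
$$y^{-2}\tilde H_{\mu}(1,y;q,t)=\eta^2+(1+q)(1+t)\,\eta+(1+q)(1+t)+q^2+t^2-2.$$
The discriminant in $\eta$ is $(q-1)(t-1)\bigl((q+3)(t+3)-4\bigr)$. So for $q,t\geq0$, the zeros lie on the union of the real axis and the unit circle exactly when $q$ and $t$ are not on opposite sides of $1$. It is natural to ask whether, for every $\mu$, the zeros of $\tilde H_\mu(1,y;q,t)$ lie on the unit circle when $0\le q,t\le1$ and on the real axis when $q,t\ge1$. Our method does not answer this even for two rows, because the coefficients $c_{ij}$ then take both signs.

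\end{document}
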